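\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Kb}{\mathcal{K}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Unknotting surfaces with a single crosscap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the connected sum of an odd twist-spun knot with an unknotted projective plane becomes smoothly unknotted after adding one crosscap, and that the same is true for infinitely many exotic projective planes. Earlier results required a handle. The proofs use band moves on knots, together with a pair of disks of opposite framings supplied by the crosscaps.
\end{abstract}

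\maketitle

\section{Introduction}\label{sec:intro}

Let $P_+$ and $P_-$ be the unknotted projective planes in $S^4$, with normal Euler numbers $\pm2$. Connected sum with either of them is called adding a crosscap; on branched double covers it is an equivariant blow-up. It lowers the Euler characteristic of a surface by one, while adding a trivial handle, that is summing with the unknotted torus $T$, lowers it by two. On the knot group it has the effect of killing the square of a meridian. As a result there are many knotted spheres $S$ for which $S\#P_+$ has group $\Z/2$, and all such projective planes are topologically unknotted \cite{cop}.

Two families have received particular attention. The first comes from the $n$-twist spins $\tau^nK$ of classical knots, with $n$ odd. Whether $\tau^nK\#P_\pm$ is smoothly unknotted is an old question, which appears in Kirby's list \cite[Problem 4.58]{kirby}. The following was proved by Satoh for two-bridge knots and by Longo in general.

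\begin{maintheorem}[Satoh, Longo \cite{longo}]\label{thm:longo}
For any knot $K$ and odd $n$, the surface $\tau^nK\#P_\pm\#T$ is smoothly unknotted.
\end{maintheorem}

The second family comes from Litherland's twist-roll spins $\tau^m\rho^nK$ \cite{lith}. Let $J$ be the pretzel knot $P(-2,3,7)$. Miyazawa \cite{miy} used twist-roll spins of $J$ to produce exotic projective planes, meaning that they are topologically but not smoothly unknotted.

\begin{maintheorem}[Miyazawa \cite{miy}, Hughes--Kim--Miller \cite{hkm}]\label{thm:hkm}
For $k\ge1$ the projective plane $(\#_k\,\tau^0\rho^1J)\#P_+$ is exotic. Its connected sum with $T$ is smoothly unknotted.
\end{maintheorem}

In both theorems the handle amounts to two further crosscaps, since $P_+\#T$ is isotopic to $P_+\#P_+\#P_-$. Miyazawa's obstruction already vanishes after adding $P_-$, as noted in \cite{hkm}. This leaves the problem of whether one crosscap can be enough. We show that it is enough for the whole of the first family, and for infinitely many exotic members of the second. Write $\Kb=P_+\#P_-$ for the unknotted Klein bottle with normal Euler number zero.

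\begin{maintheorem}\label{thm:odd}
For any knot $K$ and odd $n$, the Klein bottle $\tau^nK\#\Kb$ is smoothly isotopic to $\Kb$.
\end{maintheorem}

This recovers Theorem~\ref{thm:longo} on adding another crosscap.

\begin{maintheorem}\label{thm:lens}
Suppose that $p/q$ surgery on a knot $K\subset S^3$ is a lens space, where $p\neq0$ and $q$ are coprime. If $m=p\pm2$ or $m\equiv p\pmod 4$, then $\tau^m\rho^qK\#\Kb$ is smoothly isotopic to $\Kb$.
\end{maintheorem}

\begin{maintheorem}\label{thm:exotic}
For $k\ge1$ let $R_k=(\#_k\,\tau^{16}\rho^1J)\#P_+$. These are pairwise inequivalent exotic projective planes, and each $R_k\#P_-$ is smoothly isotopic to $\Kb$. Taking branched double covers gives infinitely many exotic involutions of $\overline{\CP^2}$ which become standard after one equivariant connected sum with $\CP^2$.
\end{maintheorem}

The number of crosscaps in Theorem~\ref{thm:exotic} is the least possible. As far as we know, no exotic projective plane was previously known to be unknotted by a single crosscap. We do not settle Kirby's problem itself, which asks for no stabilisation at all, and we do not treat the particular twisting $m=0$ of Theorem~\ref{thm:hkm}.

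The band moves in Section~\ref{sec:bands} echo the method of Owens \cite{owens}, who encodes a 4-manifold by a knot with bands and identifies it by moving each band in the complement of the link produced by the others. In his examples a band, or a M\"obius summand, survives each move and is used repeatedly to remove twisting. We work with a different 4-manifold. A band times a circle is a thickened annulus. Two opposite crosscaps allow us to puncture the annulus, after which it collapses to an arc, and arcs in a 4-manifold are determined by homotopy. Thus a band may be moved by homotopy as well as by isotopy, and the crosscaps are available again after each move.

Several ingredients have precedents. The puncturing argument is a version of Iwase's description of Gluck twists as torus surgeries \cite{iwase}, as used by Naylor and Schwartz \cite{ns}. Related arguments for satellites are due to Kim \cite{kim}, who found 2-knots that are absorbed by a single projective plane. Disks with framings $+1$ and $-1$ were used to realise an unknotting operation by Tange \cite{tange}, following Akbulut \cite{akb}. The comparison of a circle action with its Gluck twist goes back to Pao \cite{pao}.

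Two intermediate results may be useful elsewhere. Proposition~\ref{prop:bands} shows that homotopy of bands is an unknotting operation, in $S^3$ and in a suitable sense in lens spaces. Proposition~\ref{prop:four} shows that $\Kb$ absorbs four twists along any axis, under a hypothesis on the knot group alone.

Everything below is smooth, and corners are rounded without comment. Surfaces in $S^4$ related by an orientation-preserving diffeomorphism are isotopic, since such a diffeomorphism is isotopic to one which is the identity on a ball containing the first surface. As $\Kb$ is isotopic to its mirror image, it suffices to find diffeomorphisms of pairs.

\section{Bands and knots in lens spaces}\label{sec:bands}

In this section $M$ is a lens space or $S^3$. A knot in $M$ is \emph{primitive} if it generates $\pi_1M$, or equivalently if its preimage in $S^3$ is connected.

Let $b$ be a band attached to a link $L\subset M$, and let $L_b$ be the result of the band move. Outside a tubular neighbourhood $\nu L$ we thicken $b$ to an embedding
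$$e\colon I\times D^2\to M\setminus\Int\nu L$$
whose image meets $L_b$ in $e(I\times\{\pm\frac12\})$. The derivative of $e$ along its core is a path in the frame bundle of $M\setminus\Int\nu L$. Two bands are \emph{homotopic} if they agree near $\nu L$ and these paths are homotopic relative to their endpoints. If only the cores are homotopic, then the bands become homotopic after adding at most one full twist to one of them.

Let $\sim$ be the equivalence relation on unoriented knots in $M$ generated by isotopy and by $L_b\sim L_{b'}$ for homotopic bands $b$ and $b'$. A \emph{tube} for a knot $K$ is any embedded $I\times D^2$ meeting $K$ in $I\times\{\pm\frac12\}$. Cutting the two strands exhibits a tube as a thickened band. Therefore $\sim$ includes the following moves:
\begin{enumerate}
\item[(H1)] passing a tube through itself;
\item[(H2)] adding two full twists to a tube.
\end{enumerate}

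We begin with some group theory.

\begin{lemma}\label{lem:group}
Let $G$ be the group of an oriented knot in $S^3$. Let $N$ be the subgroup generated by the commutators
$$[c,gcg^{-1}]\quad\text{and}\quad[c^2,x],$$
where $x$ and $y$ are any meridians, $c=xy^{\pm1}$, and $g\in G$. Then $N=[G,G]$.
\end{lemma}

\begin{proof}
The generating set is invariant under conjugation, so $N$ is a normal subgroup contained in $[G,G]$. Let $H$ be the commutator subgroup of $G/N$. If the meridians $x_1,\dots,x_r$ generate $G$, then $H$ is the product of the normal closures of the elements $x_1x_i^{-1}$. Each of these normal closures is abelian, so $H$ is solvable. It is enough to show that $A=H/[H,H]$ vanishes.

Fix a meridian $x$, and let $t$ denote its action on $A$ by conjugation. Dividing $(G/N)/[H,H]$ by $(t-1)A$ gives a central extension of $\Z$, which is abelian. Hence $(t-1)A=A$. Conjugating $x$ by $a\in A$ gives the meridian $y=mx$ with $m=(1-t)a$, and every $m\in A$ arises in this way. We have
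$$(xy^{-1})^2=-2m\quad\text{and}\quad(xy)^2=\bigl((1+t^2)tm\bigr)x^4.$$
Both elements commute with $x$, so $2(t-1)$ and $(1+t^2)t(t-1)$ annihilate $A$. Since $t$ and $t-1$ are surjective, $2$ and $1+t^2$ annihilate $A$. Then so does $(t-1)^2$, and $A=0$.
\end{proof}

The next lemma is where we exchange the order of two bands. A move on one band, which leaves the underlying knot $L$ unchanged, is used to reroute the other.

\begin{lemma}\label{lem:null}
Let $L\subset M$ be a primitive knot and let $b$ be a band such that $L_b$ is a knot. Suppose that the core of $b$ is homotopic in $M$, relative to its endpoints, to an arc of $L$. Then $L_b\sim L$.
\end{lemma}

\begin{proof}
Slide the feet of $b$ together along the given arc, and let $\delta$ be a short arc parallel to $L$ which joins them. From now on all bands agree with $b$ near $\nu L$. Take a base point on the core near the first foot. The core of $b$ has homotopy class $g\delta$ in $M\setminus L$, where $g$ lies in
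$$G=\ker\bigl(\pi_1(M\setminus L)\to\pi_1M\bigr).$$
This is the group of the preimage of $L$ in $S^3$, which is a knot. Call $g\in G$ \emph{good} if $L_{b'}\sim L$ for every band $b'$ whose core has class $g\delta$. We show that all elements are good.

A band with core in the class of $\delta$ is homotopic to a twisted band along $\delta$. This produces $L\#T(2,k)$ with $k$ odd, and (H2) reduces $k$ to $\pm1$. So $1$ is good. Rotating the first foot once around $L$ is an isotopy which multiplies $g$ on the left by a meridian $\mu$. So $g$ is good if and only if $\mu g$ is good. By Lemma~\ref{lem:group} it remains to prove the following: if $n$ is one of the generators listed there, or its inverse, then any band $b$ with core $g\delta$ can be replaced by a band $b'$ with core $ng\delta$ and $L_{b'}\sim L_b$.

We use the pure braid group on three strands. The braids in which only the third strand moves form the free group on $A_{13}$ and $A_{23}$. This is the fundamental group of the disk punctured by the first two strands. The product $A_{13}A_{23}$ is conjugate to $A_{12}^{-1}$ times the central full twist. Consequently
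\begin{equation}\label{eq:braids}
[(A_{13}A_{23})^2,A_{13}]\in\langle\!\langle A_{12}^2\rangle\!\rangle
\quad\text{and}\quad
[A_{13},A_{23}]\in\langle\!\langle A_{12}\rangle\!\rangle.
\end{equation}
When a strand represents a band or a tube, we frame it by a constant direction in the disk. This framing is respected by isotopies of braids.

Suppose first that $n=[c^2,x]^{\pm1}$ with $c=xy^{\pm1}$. Represent the base paths of $x$ and $y$ by embedded arcs from the base point to $L$, otherwise disjoint from each other and from $L\cup b$. Thicken their union to a disk $D$ which meets $L$ twice and $b$ once, transversely. By giving half twists to the two halves of $D$ we arrange that the generators of $\pi_1(D\setminus L)$ represent $x$ and $y^{\pm1}$. In $D\times I$ we see a trivial braid whose first two strands lie on $L$ and whose third strand is $b$. Replace it by the first braid in \eqref{eq:braids}, or its inverse. This leaves $L$ fixed and multiplies the core of $b$ by $n$. By \eqref{eq:braids}, the new knot is related to $L_b$ by moves (H2) on the first two strands.

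Now suppose that $n=[c,hch^{-1}]^{\pm1}$ with $h\in G$. The same construction, pushed off $b$, gives a tube $E$ for $L$ which is disjoint from $b$ and whose meridian represents $c$. Choose two arcs from the base point to $E$ along which its meridian represents $c$ and $hch^{-1}$. Thicken them to a disk $D$ meeting $b$ once and $E$ in two cross-sections, and missing the rest of $L$. The first two strands in $D\times I$ are now segments of $E$. Insert the second braid in \eqref{eq:braids}, or its inverse. Again $L$ is fixed and the core of $b$ is multiplied by $n$. This time the new knot is related to $L_b$ by moves (H1) on $E$.
\end{proof}

\begin{proposition}\label{prop:bands}
Homotopic primitive knots in $M$ are equivalent under $\sim$. In particular every knot in $S^3$ is equivalent to the unknot.
\end{proposition}

\begin{proof}
It suffices to consider knots $K$ and $K'$ which differ by one crossing change. Orient them, and let $\kappa\in\pi_1M$ be their class. The crossing divides $K$ into two loops, with classes $a\kappa$ and $(1-a)\kappa$ for some integer $a\ge0$. We use induction on $a$.

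Let $a=0$, and let $L$ be the knot obtained by smoothing the crossing against the orientation. It has class $\pm\kappa$. Each of $K$ and $K'$ is obtained from $L$ by a short band, whose core is homotopic to an arc of $L$ because one of the two loops is null-homotopic. Lemma~\ref{lem:null} gives $K\sim L\sim K'$.

Let $a>0$. Name the two strands at the crossing $P$ and $Q$, so that the loop running from $P$ to $Q$ has class $a\kappa$. Take a short segment $P'$ of this loop just before it reaches $Q$. By a finger move, which is an isotopy of both knots, bring $P'$ alongside $P$ so that it points in the same direction and crosses $Q$ in the same way as $P$ does in $K$. The path of the finger may be chosen in any homotopy class. We choose it so that the loop running from $P'$ through $Q$ to $P$ is null-homotopic. The loop from $P'$ to $Q$ then has class $(a-1)\kappa$.

Let $K''$ be obtained from $K$ by changing both crossings with $Q$. Cutting the tube formed by $P$ and $P'$ gives a knot $L$ of class $\pm\kappa$. Both $K$ and $K''$ are obtained from $L$ by bands satisfying the hypothesis of Lemma~\ref{lem:null}, so $K\sim K''$. The knots $K''$ and $K'$ differ only at the crossing of $P'$ with $Q$, and are equivalent by induction.
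\end{proof}

For $M=S^3$ this argument runs through the noncoherent band moves of Hoste, Nakanishi and Taniyama \cite{hnt}.

\section{Annuli and framed disks}\label{sec:annuli}

In this section we explain why homotopic bands give diffeomorphic 4-manifolds. The \emph{framing} of a properly embedded disk in an oriented 4-manifold is its normal Euler number relative to a given framing of its boundary. It does not depend on an orientation of the disk.

Let $A=S^1\times I$. Let $O$ be an oriented 4-manifold and let $e\colon A\times D^2\to O$ be an embedding with $e^{-1}(\partial O)=\partial A\times D^2$. The derivative of $e$ along the arc $\{1\}\times I\times\{0\}$ is a path in the frame bundle of $O$, which we call the \emph{framed arc} of $e$. Let $\partial_0O$ be the union of the boundary components which meet the image of $e$. Suppose that $R$ is a 4-manifold, part of whose boundary is identified with
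$$\bigl(\partial_0O\setminus e(\partial A\times\Int D^2)\bigr)\cup(A\times\partial D^2).$$
We may then form the oriented manifold
$$X_e=\bigl(O\setminus e(A\times\Int D^2)\bigr)\cup R.$$

\begin{lemma}\label{lem:annulus}
Suppose that $e$ and $e'$ agree near $\partial A\times D^2$, and that their framed arcs are homotopic relative to their endpoints. Suppose also that for some $a\in\Int A$ the circle $\{a\}\times\partial D^2$ bounds a disk $\Delta\subset R$ with framing zero relative to $T_aA$. Then there is a diffeomorphism $X_e\to X_{e'}$ which is the identity near the boundary.
\end{lemma}

\begin{proof}
Let $A_1$ be a thin neighbourhood of $\partial A\cup(\{1\}\times I)$ in $A$. The closure $A_0$ of its complement is a disk.

By general position, the homotopy between the two arcs can be replaced by an isotopy. Since $\pi_1SO(3)\to\pi_1SO(4)$ is an isomorphism, the isotopy carries one normal framing to the other up to homotopy. Uniqueness of tubular neighbourhoods and isotopy extension give a diffeomorphism $\Phi$ of $O$, equal to the identity near $\partial O$, with $\Phi\circ e=e'$ on a neighbourhood of $A_1\times D^2$.

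A neighbourhood $H$ of $\Delta$ in $R$ is a 2-handle. We may isotope it so that it meets $A\times\partial D^2$ in $A_0\times\partial D^2$. The framing hypothesis says that this identification extends to $H\cong A_0\times D^2$. Attaching $H$ therefore fills in part of what was removed from $O$:
$$\bigl(O\setminus e(A\times\Int D^2)\bigr)\cup H\;\cong\;\overline{O\setminus e(A_1\times D^2)}.$$
The same holds for $e'$, and $\Phi$ identifies the two right-hand sides. The rest of $R$ is attached along a subset of $\partial O$, together with $A_1\times\partial D^2$ and $\partial A_0\times D^2$. In the given parametrisations $\Phi$ is the identity near these sets, so it extends by the identity over the rest of $R$.
\end{proof}

In our applications $\Delta$ consists of a disk with two holes, on which the framing is constant, together with two disjoint disks of framings $f$ and $-f$. Framings add, so $\Delta$ has framing zero.

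Let $M$ be a lens space or $S^3$. A faithful character $\pi_1M\to S^1$ determines a flat circle bundle
\begin{equation}\label{eq:bundle}
\pi\colon Z=(S^3\times S^1)/\pi_1M\longrightarrow M.
\end{equation}
Projection to the second factor shows that $Z$ is the mapping torus of a deck transformation of $S^3$. We take the deck group to lie in the standard torus $T^2\subset U(2)$, and so $Z\cong S^1\times S^3$. For a knot $K\subset M$ let
$$Y_K=\pi^{-1}(M\setminus\Int\nu K).$$
This is the exterior of the torus $\pi^{-1}(K)$, and we refer to a meridian of that torus as the meridian of $Y_K$. Diffeomorphisms between 3-tori will be taken to be linear, as they may be up to isotopy. A linear circle in a 3-torus is given its translation-invariant framing.

\begin{proposition}\label{prop:replace}
Let $N$ be an oriented 4-manifold with a boundary component $T^3$. Suppose that two parallel copies of a linear circle $c\subset T^3$ bound disjoint disks in $N$ with framings $f$ and $-f$. Let $K\subset M$ be primitive, and glue $Y_K$ to $N$ so that its meridian is identified with $c$. Then
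$$Y_K\cup N\cong(T^2\times D^2)\cup N$$
for some gluing of $T^2\times D^2$ to $T^3$, by a diffeomorphism which is the identity near the remaining boundary of $N$.
\end{proposition}

\begin{proof}
We first show that $K$ may be replaced by any $K'\sim K$, with a gluing which again identifies the meridian with $\pm c$. We may assume that $K=L_b$ and $K'=L_{b'}$ for homotopic bands, with thickenings $e$ and $e'$.

Let $O=\pi^{-1}(M\setminus\Int\nu L)$. Using the flat connection, lift $e$ and $e'$ to equivariant embeddings of $S^1\times I\times D^2$ in $O$ which agree at one end. Since the bands are homotopic, the lifts agree at the other end too, and their framed arcs are homotopic. Put $U=\nu L\cup e(I\times D^2)$, take $\nu K\subset\Int U$, and set
$$R=\pi^{-1}(U\setminus\Int\nu K)\cup N.$$
Attaching $R$ by the lift of $e$ gives $Y_K\cup N$. Attaching it by the lift of $e'$ gives $Y_{K'}\cup N$, with a gluing of the required kind.

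A cross-section $\{a\}\times D^2$ meets $\pi^{-1}(K)$ twice. It therefore gives a disk with two holes in $R$, whose inner boundary circles are parallel copies of $c$ with their translation-invariant framings. Join these circles to the boundaries of the two given disks by disjoint annuli in a collar of $T^3$. The result is a disk $\Delta$ of framing zero, and Lemma~\ref{lem:annulus} applies.

Every element of $\pi_1M$ is represented by a simple closed curve on the Heegaard torus. By Proposition~\ref{prop:bands} we may thus assume that the preimage $\widetilde K\subset S^3$ of $K$ is a torus knot, namely a principal orbit of a circle subgroup of $T^2$. The deck transformations preserve this orbit, so they belong to that circle subgroup. Hence they are isotopic to the identity through diffeomorphisms preserving $\widetilde K$, and
$$(Z,\pi^{-1}(K))\cong S^1\times(S^3,\widetilde K).$$
We may now start again with $M=S^3$ and the knot $\widetilde K$. Proposition~\ref{prop:bands} replaces $\widetilde K$ by the unknot, for which $Y_K$ is $T^2\times D^2$.
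\end{proof}

\section{Unknotting via a pair of crosscaps}\label{sec:proofs}

In this section we prove Theorems~\ref{thm:odd} and~\ref{thm:lens}. We work with the model
$$V=S^2\times D^2=\{(w,h,z)\in\C\times\mathbb R\times\C:\ |w|^2+h^2=1,\ |z|\le1\}.$$
The subset $\{w=0\}$ consists of two disks, at $h=\pm1$.

Let $S$ be a 2-sphere in a connected oriented 4-manifold $X$. An \emph{axis} for $S$ is an orientation-preserving embedding $\iota\colon V\to X$ with $\iota^{-1}(S)=\{w=0\}$, such that the two intersections of $S$ with $\iota(S^2\times\{0\})$ have opposite signs. We write $\mu$ for the $w$-circle, which is a meridian of $S$, and $\gamma$ for the $z$-circle in $\partial V$. Let
$$\sigma(w,h,z)=(zw,h,z)$$
be the Gluck map of $\partial V$. Removing $V$ and regluing it by $\sigma^k$ gives a new pair $(X_k,S_k)$. In the complement of $S_k$ the curve killed by $V$ is $\gamma\pm k\mu$. In particular the groups of $S$ and $S_{\pm4}$ agree modulo $\mu^4$.

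We recall the definition of $\tau^m\rho^nK$ from \cite{lith}. Represent $K$ by a knotted arc in $B^3$, with exterior $E_K$. Let $\phi$ be the diffeomorphism of $E_K$, supported in a collar $\partial E_K\times[0,1]$, which translates the torus at level $t$ by $t(m\mu+n\lambda)$. Here $\lambda$ is the Seifert longitude. Extend $\phi$ by the identity over $B^3$, form its mapping torus, and attach $V$. The result is $S^4$, and the trace of the arc closes up to the sphere $S=\tau^m\rho^nK$. We write $\tau^nK$ for $\tau^n\rho^0K$.

Thus $S$ comes with an axis, and twisting $k$ times along it changes $m$ by $\pm k$. The exterior of $W=\nu S\cup V$ is diffeomorphic to $S^1\times E_K$. If $s$ denotes the circle factor, suitably oriented, then
\begin{equation}\label{eq:gamma}
\pm\gamma=s+m\mu+n\lambda\in H_1(\partial W).
\end{equation}
The group of $S$ is obtained from that of $K$ by making $\mu^m\lambda^n$ central.

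We next place two crosscaps in $V$, symmetrically with respect to the circle action
$$t\cdot(w,h,z)=(t^2w,h,tz).$$
Choose an even smooth function $\eta\colon[-1,1]\to[0,\frac14]$ with $\eta(0)>0$ and $\eta(x)=0$ for $|x|\ge\frac14$. Define
$$M_\pm=\Bigl\{\bigl(-\eta(x)t^2,\ \pm\sqrt{1-\eta(x)^2},\ xt\bigr):\ x\in[-1,1],\ t\in S^1\Bigr\}.$$
These are invariant M\"obius bands which agree with $\{w=0\}$ near $\partial V$. Each is a disk with an unknotted projective plane added. To see this, deform the graph of $\eta$ to a small semicircle together with two segments of the axis. The modified part of the disk then becomes a M\"obius band in a small 3-sphere, with unknotted core and unknotted boundary. The reflection $h\mapsto-h$ exchanges $M_+$ and $M_-$, so the two crosscaps have opposite signs. Replacing $\{w=0\}$ by $M_+\cup M_-$ therefore turns $S$ into $S\#\Kb$.

Finally let
$$\Sigma=\{w=2z^2\}\subset V.$$
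This is a smooth invariant 2-sphere, on which $|z|\le1/\sqrt2$. The function $\varphi=w-2z^2$ trivialises its normal bundle. It misses $M_\pm$, because $-\eta(x)=2x^2$ has no solution.

\begin{lemma}\label{lem:gluck}
There is a sign $\epsilon$ such that, for every axis $\iota$, the Gluck twist of $(X,S\#\Kb)$ along $\iota(\Sigma)$ is diffeomorphic to $(X_{4\epsilon},S_{4\epsilon}\#\Kb)$.
\end{lemma}

\begin{proof}
On $V\setminus\Sigma$ put $u=\varphi/|\varphi|$, so that $u(t\cdot x)=t^2u(x)$. Define
$$\Psi(x)=u(x)^{-1}\cdot x.$$
This is an involution which takes every orbit to itself and reverses its direction. It reverses the orientation of $V$ and preserves $M_\pm$.

Choose an invariant tubular neighbourhood of $\Sigma$ with $\varphi$ as normal coordinate. In it we have
$$\Psi(y,\varphi)=(u^{-1}\cdot y,\overline\varphi),$$
and the circle acts on $\Sigma$ by the standard rotation. On the boundary of the neighbourhood, $\Psi$ is thus a Gluck map followed by a reflection which extends over the neighbourhood. Hence $\Psi$ extends to a diffeomorphism from the Gluck twist $V_\Sigma$ to $V$.

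On $\partial V$ we have $\varphi=-2z^2(1-w\bar z^2/2)$. The last factor is invariant under the action and has positive real part. Deforming it to $1$ gives an isotopy, through diffeomorphisms preserving each orbit, from $\Psi|_{\partial V}$ to
$$(w,h,z)\mapsto(\bar z^4w,h,-\bar z).$$
Let $r(w,h,z)=(w,h,-\bar z)$. After adjustment in a collar, $r\circ\Psi$ is an orientation-preserving diffeomorphism
$$(V_\Sigma,M_+\cup M_-)\to(V,rM_+\cup rM_-)$$
whose restriction to the boundary is $\sigma^{-4}$. The surfaces $rM_\pm$ are again the two disks with crosscaps of opposite signs added, and the lemma follows.
\end{proof}

Away from the poles, $\Sigma$ consists of two parallel sheets over an annulus. This lets us apply Lemma~\ref{lem:annulus}.

\begin{proposition}\label{prop:four}
Let $S\subset X$ be a sphere with an axis $\iota$. Suppose that $\pi_1(X\setminus S)/\langle\!\langle\mu^4\rangle\!\rangle$ is generated by $\mu$. Then
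$$(X_{\pm4},S_{\pm4}\#\Kb)\cong(X,S\#\Kb).$$
\end{proposition}

\begin{proof}
The hypothesis also holds for $S_{\pm4}$, so it is enough to treat the sign $\epsilon$ of Lemma~\ref{lem:gluck}. We identify $V$ with its image under $\iota$. Let $B_\pm\subset V$ be the 4-balls $\{\pm h\ge\frac12\}$, let $A\subset S^2$ be the annulus $\{|h|\le\frac12\}$, and let $D'\subset D^2$ be the disk of radius $\frac34$. Then $M_\pm\subset B_\pm$ and $\Sigma\subset S^2\times\Int D'$.

Let $Q_\pm$ be a regular neighbourhood in $B_\pm$ of the union of the solid torus $\{h=\pm\frac12\}\times D'$ and the disk $\Sigma\cap B_\pm$, chosen disjoint from $M_\pm$. The boundary of this disk is a closed 2-braid with one crossing, and it spans a M\"obius band which is a spine of the solid torus. So $Q_\pm$ is a disk bundle over a projective plane, embedded in a 4-ball. Its Euler number is $\pm2$ \cite{massey}, and therefore $\pi_1(\partial Q_\pm)$ is the quaternion group of order eight. The core of the solid torus is a copy of $\mu$ lying in $\partial Q_\pm$. It follows that $\mu^4=1$ in the fundamental group of
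$$O=X\setminus\Int\bigl(\nu(S\#\Kb)\cup Q_+\cup Q_-\bigr).$$

The axis restricts to an embedding $e\colon A\times D'\to O$. Let $R$ be the Gluck twist along $\Sigma$ of $Q_+\cup(A\times D')\cup Q_-$. Then $X_e$ is the exterior of $S\#\Kb$ in the Gluck twist of $X$ along $\Sigma$. A disk $\{a\}\times D'$ meets $\Sigma$ transversely in two points, and we may use these as the poles of the rotation defining the Gluck twist. After the twist, the meridians of $\Sigma$ at the two poles bound disjoint disks with framings $+1$ and $-1$ relative to the product framing. Since $\Sigma$ is locally a graph over $A$, the product framing is the one given by $T_aA$. So $R$ contains a disk $\Delta$ as required in Lemma~\ref{lem:annulus}.

We now construct a second axis. Write $(X,S)=(X,S)\#(S^4,S_0)$ with $S_0$ the spin of the unknot, and let $\iota'$ be the standard axis in the second summand. Twisting along $\iota'$ does not change the pair $(X,S)$, because $\sigma$ extends over $S^1\times B^3$ preserving $S^1$ times a diameter. By the disk theorem for pairs, we may move $\iota'$ by an isotopy preserving $S$ until it agrees with $\iota$ near $B_+\cup B_-$. The orientations on the two disks can be matched simultaneously, because both axes meet $S$ with opposite signs. The two axes now define the same surface $S\#\Kb$ and the same $O$, and $\iota'$ restricts to an embedding $e'\colon A\times D'\to O$ agreeing with $e$ near the ends.

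The arcs of $e$ and $e'$ lie in $X\setminus(S\cup\Int B_+\cup\Int B_-)$, which has the same fundamental group as $X\setminus S$. By hypothesis, and because $\mu^4=1$ in $\pi_1O$, they differ in $O$ by a power of $\mu$. Precompose $\iota'$ with a diffeomorphism
$$(w,h,z)\mapsto(\alpha(h)w,h,\beta(h)z),$$
where $\alpha$ and $\beta$ take values in $S^1$ and equal $1$ near $\{|h|\ge\frac12\}$. The degree of $\alpha$ changes the arc by any desired power of $\mu$. The degree of $\beta$ then changes its framing by either element of $\pi_1SO(4)$. We may thus arrange that the framed arcs are homotopic. This diffeomorphism commutes with $\sigma$, so twisting along $\iota'$ is still trivial.

Lemma~\ref{lem:annulus} now shows that the Gluck twists of $(X,S\#\Kb)$ along $\iota(\Sigma)$ and $\iota'(\Sigma)$ are diffeomorphic as pairs. By Lemma~\ref{lem:gluck}, the first is $(X_{4\epsilon},S_{4\epsilon}\#\Kb)$ and the second is $(X,S\#\Kb)$.
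\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
In the group of $\tau^nK$ the element $\mu^n$ is central. If $n$ is odd and we impose $\mu^4=1$, then $\mu$ is central. As it normally generates, the quotient is generated by $\mu$. Proposition~\ref{prop:four} gives
$$\tau^nK\#\Kb\cong\tau^{n\pm4}K\#\Kb.$$
We may therefore reduce to $n=\pm1$, in which case $\tau^nK$ is unknotted by Zeeman's theorem \cite{zeeman}.
\end{proof}

For the next proof we need a criterion for unknottedness. Let $Y$ be a 4-manifold glued to $W=\nu S\cup V$ along the 3-torus $\partial W$. For a primitive class $c\in H_1(\partial W)$, let $Y(c)$ be the result of filling $Y$ with $T^2\times D^2$ so that $c$ bounds a disk.

\begin{lemma}\label{lem:unknot}
If $Y(\gamma)\cong S^1\times S^3$ and $\mu$ generates its fundamental group, then $(Y\cup W,S)$ is diffeomorphic to $S^4$ with an unknotted sphere.
\end{lemma}

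\begin{proof}
Surgery on $S$ replaces $\nu S$ by $S^1\times B^3$, where the circle is $\mu$. The rest of $W$ is $\mu$ times a 3-dimensional 1-handle with belt circle $\gamma$. So the surgery turns $W$ into the filling $T^2\times D^2$, and the exterior of $S$ is the exterior of a loop representing $\mu$ in $Y(\gamma)$. Homotopic loops are isotopic, so this exterior is $S^1\times B^3$. The lemma follows because every diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$ \cite{gluck}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lens}]
Let $M$ be the lens space, $Y=S^1\times E_K$, and $c=s+p\mu+q\lambda$. Since $p$ and $q$ are coprime, rotation in the $s$ direction extends to a free circle action on $Y(c)$ with quotient $M$. The group $H_1(Y(c))$ is infinite cyclic, generated by $\mu$.

Every principal circle bundle over $M$ comes from a character of $\pi_1M$, and the kernel of the character is the torsion subgroup of the first homology of the total space. So $Y(c)$ is a bundle of the form \eqref{eq:bundle}. The core $K^*\subset M$ of the surgery solid torus is primitive, and $Y=Y_{K^*}$ with meridian $c$.

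If $m=p$ then $\gamma=\pm c$ by \eqref{eq:gamma}. Lemma~\ref{lem:unknot} shows that $\tau^p\rho^qK$ is unknotted, as observed by Teragaito \cite{tera}. Repeated use of Proposition~\ref{prop:four} gives the theorem for $m\equiv p\pmod4$.

Now let $m=p\pm2$ and $S=\tau^m\rho^qK$. Up to sign, $c$ is one of $\gamma+2\mu$ and $\gamma-2\mu$. We place the crosscaps using $M_\pm$ in the first case. In the second case we use $rM_\pm$, and reflect everything below by $r$. Let $N$ be the exterior of $S\#\Kb$ in $W$.

The orbits
$$\bigl\{\bigl(\tfrac{\sqrt{15}}4t^2,\pm\tfrac14,t\bigr):t\in S^1\bigr\}$$
are parallel copies of $c$ in $\partial W$. Shrinking their $z$ coordinates radially sweeps out annuli which end on $\Sigma$. Cap these off with the disks $\Sigma\cap\{\pm h\ge\frac14\}$. We obtain two disjoint disks in $N$. The reflection $h\mapsto-h$ exchanges them, preserves the framing of their boundaries, and reverses the orientation of $V$. Their framings are therefore opposite, and Proposition~\ref{prop:replace} gives
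$$(S^4,S\#\Kb)\cong(Y'\cup W,S\#\Kb),\qquad Y'=T^2\times D^2.$$

Let $\delta\in H_1(\partial W)$ be the class of $\partial D^2$. We have
$$0=H_1(Y'\cup W)=H_1(\partial W)/\langle\mu,\gamma,\delta\rangle,$$
so $\mu,\gamma,\delta$ form a basis. Hence $Y'(\gamma)$ is the product of the circle $\mu$ with a 3-sphere, split into solid tori with meridians $\gamma$ and $\delta$. By Lemma~\ref{lem:unknot} the sphere $S\subset Y'\cup W$ is unknotted, and the right-hand pair above is $(S^4,\Kb)$.
\end{proof}

\section{Exotic projective planes}\label{sec:exotic}

Miyazawa \cite{miy} defines an integer invariant $|\deg|$ of 2-knots using real Seiberg--Witten theory. We use the following of its properties, for 2-knots whose branched double covers are homology spheres. It is multiplicative under connected sum, and equals $1$ on the unknot. Its value on $S$ depends only on the diffeomorphism type of $(S^4,S\#P_+)$. Finally,
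$$|\deg|(\tau^m\rho^nJ)=3\quad\text{whenever }m+2n\equiv2\pmod4.$$

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
Let $S=\tau^{16}\rho^1J$. Since $18$ surgery on $J$ is a lens space \cite{fs}, Theorem~\ref{thm:lens} gives $S\#\Kb\cong\Kb$. Applying this $k$ times shows that
$$R_k\#P_-=(\#_kS)\#\Kb\cong\Kb.$$

Modulo $\mu^2$, the group of $S$ agrees with that of the unknotted sphere $\tau^{18}\rho^1J$. So the branched double cover of $S$ is a homotopy sphere, and $R_k$ has group $\Z/2$. Thus $R_k$ is topologically unknotted \cite{cop}. On the other hand $|\deg|(\#_kS)=3^k$, so the $R_k$ are smoothly distinct from each other and from $P_+$.

The branched double cover of $R_k$ is diffeomorphic to $\overline{\CP^2}$ by \cite{hkm}. The covering involutions are topologically conjugate to complex conjugation. They are not smoothly conjugate to it or to each other, since their quotient pairs are distinct. Equivariant connected sum with complex conjugation on $\CP^2$ gives the covering involution of $R_k\#P_-\cong\Kb$, which is the standard one on $\overline{\CP^2}\#\CP^2$.
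\end{proof}

The same proof applies with $20$ in place of $16$.

\begin{remark}
Both crosscaps are used in every argument of Section~\ref{sec:proofs}, one for each pole of $\Sigma$. Theorem~\ref{thm:exotic} shows that neither can be dropped from Theorem~\ref{thm:lens} in general, as one sees by also taking mirror images. Whether one can be dropped from Theorem~\ref{thm:odd} is Kirby's problem, which these methods do not decide.
\end{remark}

\end{document}
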